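# A short proof that the Category Dichotomy fails in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dow, Figueroa-Sierra, Guzmán and Hrušák proved that there is an ideal on $\omega$ that is not Katětov below $\mathsf{nwd}$ and has no restriction Katětov above $\mathcal{ED}$. Their proof rests on Dow's construction of a Fréchet space from a $\mathfrak b$-scale. We give a short, self-contained proof that starts from an arbitrary strictly $\subseteq^*$-increasing $\omega_1$-sequence of subsets of $\omega$.

## 1. Introduction

Ideals are proper and contain all finite sets. A set is *positive* if it is not in the ideal. For ideals $\mathcal I$ on $X$ and $\mathcal J$ on $Y$, write $\mathcal J\le_K\mathcal I$ if there is $h:X\to Y$ with $h^{-1}[A]\in\mathcal I$ for all $A\in\mathcal J$. The ideal $\mathsf{nwd}$ consists of the nowhere dense subsets of $\mathbb Q$. The ideal $\mathcal{ED}$ on $\omega\times\omega$ is generated by the columns and the graphs of functions. We write $A\subseteq^*B$ if $A\setminus B$ is finite, and identify $n$ with $\{0,\dots,n-1\}$.

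Hrušák's Category Dichotomy [7] says that every Borel ideal is Katětov below $\mathsf{nwd}$ or has a restriction to a positive set that is Katětov above $\mathcal{ED}$. The dichotomy also holds for analytic ideals [6], for co-analytic ideals [5], and for all ideals in the Solovay model [6]. The main theorem of [4] is that it fails in ZFC.

**Theorem** (Dow, Figueroa-Sierra, Guzmán, Hrušák). *There is an ideal $\mathcal I$ on $\omega$ such that $\mathcal I\not\le_K\mathsf{nwd}$, and $\mathcal{ED}\not\le_K\mathcal I{\restriction}X$ for every positive set $X$.*

### The previous proof

The only earlier ZFC proof I know has two parts.

The first is Dow's solution [3] of a problem of Juhász. From a $\mathfrak b$-scale, Dow builds a topology on $\omega^{<\omega}$ and proves that its sequential closure operator is idempotent. He then shows that its sequential modification is Fréchet and zero-dimensional, with $\pi$-character at least $\mathfrak b$. Figueroa-Sierra, Guzmán, Hrušák and Kwela [5] give an explicit presentation of the initial topology, and show that consistently the sequential modification cannot be omitted.

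The second part, in [4], shows that the nowhere dense ideal of such a space is a counterexample. It uses a disjoint refinement lemma for open sets and a lemma on convergent sequences that avoid nowhere dense sets.

### What is new

We give a different example, with a proof that replaces both parts. Our topology is the intersection of a countably directed family of explicit second countable topologies on $[\omega]^{<\omega}$.

* The assertion about $\mathcal{ED}$ is checked in one member of this family, by running through its countable base.
* The assertion about $\mathsf{nwd}$ is checked with one counting function $s\mapsto|s\cap A|$.

The proof uses no cardinal invariants, unbounded families, convergent sequences, zero-dimensionality or disjoint refinements. It occupies Sections 2–4 and quotes no result from the literature. Section 5 gives two by-products.

### Credit for ideas

The plan of using a nowhere dense ideal, and of verifying properties (S) and (T) below, comes from [4]. Lemma 2 plays the role of Dow's idempotence lemma. The diagonal argument in Lemma 1(c) is of a kind familiar from Balcar and Vojtáš [2]. The individual topologies $\tau_C$ are instances of the standard topology that a filter induces on $[\omega]^{<\omega}$; see [9]. For earlier Fréchet spaces built from chains modulo finite, see Nyikos [8]. For intersections of topologies in the study of Fréchet spaces, see Arhangel'skii [1].

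## 2. An auxiliary ideal

**Lemma 1.** *There are an ideal $\mathcal C$ on $\omega$ and sets $A_\alpha\subseteq\omega$, for $\alpha<\omega_1$, such that:*

* *(a) $C\cap A_\alpha$ is finite for all $C\in\mathcal C$ and all $\alpha$.*
* *(b) For any $C_0,C_1,\ldots\in\mathcal C$ there is $C\in\mathcal C$ with $C_n\subseteq^*C$ for all $n$.*
* *(c) If $B\subseteq\omega$ has finite intersection with every member of $\mathcal C$, then $A_\alpha\subseteq^*B$ for only finitely many $\alpha$.*

*Proof.* Fix a $\subseteq^*$-increasing sequence $(T_\alpha)_{\alpha<\omega_1}$ of subsets of $\omega$ such that each $A_\alpha=T_{\alpha+1}\setminus T_\alpha$ is infinite. For example, choose $f_\alpha\in\omega^\omega$ eventually strictly above each of its countably many predecessors, put $T_\alpha=\{(n,m):m<f_\alpha(n)\}$, and identify $\omega\times\omega$ with $\omega$. Note that
$$A_\beta\subseteq^*T_\alpha\ \text{ if }\beta<\alpha,\qquad A_\beta\cap T_\alpha\text{ is finite if }\beta\ge\alpha.\tag{1}$$
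Define
$$\mathcal C=\{C\subseteq\omega:\ C\subseteq^*T_\alpha\text{ for some }\alpha,\text{ and }C\cap A_\beta\text{ is finite for all }\beta\}.$$
This is an ideal satisfying (a).

For (b), take an infinite $\alpha<\omega_1$ with $C_n\subseteq^*T_\alpha$ for all $n$. Write $\alpha=\{\beta_i:i\in\omega\}$ and put
$$C=T_\alpha\cap\bigcup_n\Big(C_n\setminus\bigcup_{i\le n}A_{\beta_i}\Big).$$
Then $C_n\subseteq^*C$ for all $n$. The set $C\cap A_{\beta_i}$ is contained in the finite set $\bigcup_{n<i}(C_n\cap A_{\beta_i})$. For $\beta\ge\alpha$, the set $C\cap A_\beta$ is finite by (1). So $C\in\mathcal C$.

For (c), suppose that $A_{\alpha_k}\subseteq^*B$ for $\alpha_0<\alpha_1<\cdots$, and let $\delta=\sup_k\alpha_k$. Choose distinct points
$$p_k\in(B\cap T_\delta)\setminus\bigcup_{i\le k}T_{\alpha_i}.$$
This is possible because, by (1), the set on the right almost contains $A_{\alpha_k}$. The set $C=\{p_k:k\in\omega\}$ lies in $T_\delta$ and has finite intersection with each $T_{\alpha_i}$. By (1), every $A_\beta$ is either almost contained in some $T_{\alpha_i}$ or almost disjoint from $T_\delta$. Hence $C\in\mathcal C$. But $C$ is an infinite subset of $B$, a contradiction. ∎

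## 3. The example

Let $F$ be the countable set of finite subsets of $\omega$. For $s\in F$ and $E\subseteq\omega$, put
$$[s,E]=\{t\in F:\ s\subseteq t\subseteq s\cup E\}.$$
For $C\in\mathcal C$, define a topology $\tau_C$ on $F$ by
$$U\in\tau_C\iff\text{for every }s\in U\text{ there is }n\text{ with }[s,C\setminus n]\subseteq U.$$
Since $t\in[s,E]$ implies $[t,E]\subseteq[s,E]$, the sets $[s,C\setminus n]$ form a countable base for $\tau_C$. Also, $C\subseteq^*D$ implies $\tau_D\subseteq\tau_C$. Define
$$\tau=\bigcap_{C\in\mathcal C}\tau_C,\qquad \mathcal I=\{N\subseteq F:\ N\text{ is nowhere dense in }(F,\tau)\}.$$

Topological terms refer to $\tau$ unless stated otherwise. We write $\overline X$ for the closure of $X$ in $\tau$, and $\operatorname{cl}_CX$ for its closure in $\tau_C$. Thus, for $C,D\in\mathcal C$,
$$C\subseteq^*D\quad\Longrightarrow\quad\operatorname{cl}_CX\subseteq\operatorname{cl}_DX\subseteq\overline X.\tag{2}$$

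Each set $\{s:m\in s\}$ is clopen, so the space is Hausdorff. By Lemma 1(c) with $B=\omega$, some $C\in\mathcal C$ is infinite, so every nonempty open set is infinite. Hence $\mathcal I$ is a proper ideal containing the finite sets.

**Lemma 2.** *For any $X_0,X_1,\ldots\subseteq F$ there is $C\in\mathcal C$ such that $\overline{X_n}=\operatorname{cl}_CX_n$ for all $n$.*

*Proof.* By Lemma 1(b) and (2), it suffices to treat a single set $X$. Let $Y=\bigcup_{C\in\mathcal C}\operatorname{cl}_CX$, so that $X\subseteq Y\subseteq\overline X$. Since $Y$ is countable, Lemma 1(b) and (2) give one $C\in\mathcal C$ with $Y=\operatorname{cl}_CX$. For every $D\in\mathcal C$ we then have $Y=\operatorname{cl}_{C\cup D}X$, so $Y$ is closed in $\tau_{C\cup D}$ and hence in $\tau_D$. Therefore $Y$ is closed in $\tau$, and $Y=\overline X$. ∎

For $\alpha<\omega_1$, define $\varphi_\alpha:F\to\omega$ by $\varphi_\alpha(s)=|s\cap A_\alpha|$.

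**Lemma 3.** *The fibres of each $\varphi_\alpha$ are open. If $U$ is a nonempty open set, then $\varphi_\alpha$ is bounded on $U$ for only countably many $\alpha$.*

*Proof.* Let $C\in\mathcal C$. By Lemma 1(a), $C\setminus n$ misses $A_\alpha$ for large $n$, and then $\varphi_\alpha$ is constant on each $[s,C\setminus n]$. So the fibres are open.

For $s\in U$, put $B_s=\{m:s\cup\{m\}\notin U\}$. Since $U$ is open, $B_s$ has finite intersection with every $C\in\mathcal C$. If $\varphi_\alpha$ is bounded on $U$, it attains its maximum on $U$ at some $s$, and then $A_\alpha\setminus s\subseteq B_s$. By Lemma 1(c), each of the countably many $s\in U$ arises in this way for only finitely many $\alpha$. ∎

## 4. Proof of the Theorem

We verify two properties of $\mathcal I$, known as weak selectivity and tightness.

**(S)** *If a positive set $X$ is the disjoint union of sets $N_0,N_1,\ldots\in\mathcal I$, then some positive $S\subseteq X$ meets each $N_n$ in at most one point.*

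Take a nonempty open $U\subseteq\overline X$, and put $X_n=\bigcup_{i\ge n}N_i$. Since $X\setminus X_n$ is nowhere dense, $U\subseteq\overline{X_n}$. By Lemma 2 there is $C\in\mathcal C$ with $U\subseteq\operatorname{cl}_CX_n$ for all $n$.

List the basic $\tau_C$-open sets that meet $U$ as $V_0,V_1,\ldots$. Each $V_k$ meets every $X_n$, so we can choose $n_0<n_1<\cdots$ and points $x_k\in V_k\cap N_{n_k}$. The set $S=\{x_k:k\in\omega\}$ meets each $N_n$ at most once. It is positive because $U\subseteq\operatorname{cl}_CS\subseteq\overline S$.

**(T)** *If $X_0,X_1,\ldots$ are positive, then some $N\in\mathcal I$ meets every $X_n$.*

Each $\overline{X_n}$ has nonempty interior. By Lemma 3 there is one $\alpha<\omega_1$ such that $\varphi_\alpha$ is unbounded on every $\overline{X_n}$. Since its fibres are open, $\varphi_\alpha$ is unbounded on every $X_n$.

Choose $x_n\in X_n$ with $\varphi_\alpha(x_0)<\varphi_\alpha(x_1)<\cdots$, and let $N=\{x_n:n\in\omega\}$. Any nonempty open set $W$ meets some fibre $P$ of $\varphi_\alpha$. The infinite open set $W\cap P$ contains at most one point of $N$, so $(W\cap P)\setminus N$ is nonempty and open. Thus $N$ is nowhere dense.

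**Conclusion.** Suppose that $X$ is positive and $h:X\to\omega\times\omega$ witnesses $\mathcal{ED}\le_K\mathcal I{\restriction}X$. Apply (S) to the preimages of the columns, obtaining a positive set $S$. Then $h[S]$ is contained in the graph of a function, so $S\subseteq h^{-1}[h[S]]\in\mathcal I$, a contradiction.

Suppose that $h:\mathbb Q\to F$ witnesses $\mathcal I\le_K\mathsf{nwd}$. Let $\{W_n:n\in\omega\}$ be a base of nonempty open sets for $\mathbb Q$. Each $h[W_n]$ is positive, since its preimage contains $W_n$. By (T), some $N\in\mathcal I$ meets every $h[W_n]$. Then $h^{-1}[N]$ is dense in $\mathbb Q$, a contradiction.

A bijection from $F$ to $\omega$ carries $\mathcal I$ to the required ideal. ∎

## 5. Two by-products

Nothing in this section is needed for the Theorem.

First, the same space gives another solution of Juhász's problem, which asked for a countable Fréchet space of uncountable $\pi$-weight. Dow's solution [3] has the additional lower bound $\mathfrak b$ on the $\pi$-weight, which we do not claim here.

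**Corollary 4.** *The countable Hausdorff space $(F,\tau)$ is Fréchet and zero-dimensional, and no point has a countable local $\pi$-base.*

*Proof.* If $s\in\overline X$, then $s\in\operatorname{cl}_CX$ for some $C\in\mathcal C$, by Lemma 2. So a sequence from $X$ converges to $s$ in $\tau_C$, and hence in $\tau$.

Given a point $s$ and countably many nonempty open sets, Lemma 3 gives a function $\varphi_\alpha$ unbounded on each of them. The fibre of $\varphi_\alpha$ through $s$ is a neighbourhood of $s$ containing none of them.

For zero-dimensionality we use initial segments, in the spirit of Dow's $\uparrow$-sequential topologies [3]. Write $r\sqsubseteq t$ if $r=t\cap n$ for some $n$. Given an open set $U$ and $s\in U$, let
$$V=\{t\in F:\ s\sqsubseteq t,\text{ and }r\in U\text{ whenever }s\sqsubseteq r\sqsubseteq t\}.$$
Then $s\in V\subseteq U$. Fix $t\in F$ and $C\in\mathcal C$, and take $n$ with $s\cup t\subseteq n$.

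If some $t'\in[t,C\setminus n]$ lies in $V$, then $s\sqsubseteq t'\cap n=t\sqsubseteq t'$, so $t\in V$. This shows that the complement of $V$ is open.

If $t\in V$, increase $n$ so that $[t,C\setminus n]\subseteq U$. An initial segment of a member of $[t,C\setminus n]$ is either an initial segment of $t$ or itself a member of $[t,C\setminus n]$. Hence $[t,C\setminus n]\subseteq V$, and $V$ is open. ∎

Second, the sequence $(T_\alpha)$ need not be unbounded or maximal in any sense, so it can be taken from an inner model. This shows that the inaccessible cardinal behind the Solovay-model result of Guzmán and Navarro [6] is necessary.

**Corollary 5** (ZF + DC). *If the Category Dichotomy holds for all ideals on $\omega$, then there is no $\omega_1$-sequence of subsets of $\omega$ that is strictly increasing modulo finite sets, and $\omega_1$ is inaccessible in $L$.*

*Proof.* Once $(T_\alpha)_{\alpha<\omega_1}$ is given, Sections 2–4 use only countable choice. This proves the first assertion.

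By countable choice, $\omega_1$ is regular. If it is not inaccessible in $L$, then $\omega_1=(\kappa^+)^L$ for some countably infinite ordinal $\kappa$. For a real $r$ coding a well-ordering of $\omega$ of type $\kappa$, we have $\omega_1^{L[r]}=\omega_1$. The sequence $(T_\alpha)$ constructed inside $L[r]$ then contradicts the first assertion. ∎
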